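\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\Hd}{d_{\mathrm H}}

\title{Optimal Coresets for Hyperbolic Farthest-Point Queries\\ via Radial Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Park's theorem on farthest-point coresets in hyperbolic space. The theorem states that, for fixed $D\ge2$, every finite set in $\HH^D$ has a subset of size $O\bigl(\eps^{-(D-1)/2}\bigr)$ that preserves all farthest distances up to both an additive error $\eps$ and a factor $1-\eps$, and that this size is optimal.

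The upper bound rests on two facts about the spatial coordinates of the hyperboloid model. Hyperbolic balls are convex in these coordinates, and multiplying the coordinates by $e^{-\delta}$ moves every point a hyperbolic distance of at most $\delta$. It is therefore enough to select points whose Euclidean convex hull contains a slightly contracted copy of the input. We find them by placing the origin at the center of a maximum-volume basis and taking the nearest neighbors of a grid. The proof needs no ideal boundary, no minimum enclosing ball, no distinction between small and large inputs, and no external approximation theorem.
\end{abstract}


\section{Introduction}\label{sec:introduction}
For a nonempty finite set $A$ in the hyperbolic space $\HH^D$ and a query point $x\in\HH^D$, write
\[
 F_A(x)=\max_{a\in A}\Hd(x,a).
\]
A farthest-point coreset of an input set $P$ is a small subset on which this function is nearly the same as on $P$, wherever the query lies.

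In Euclidean space, $O\bigl(\eps^{-(D-1)/2}\bigr)$ points suffice for relative error $\eps$~\cite{AMS92,AHV04}, but no bounded number suffices for a fixed additive error, since the input can be dilated. Park and Vigneron~\cite{PV25} showed that in $\HH^D$ both kinds of error can be achieved with $O(\eps^{-D})$ points. Park~\cite{Park26} then determined the optimal size, by reducing the problem to the approximation of an envelope of functions on the ideal boundary.

We show that this optimal bound follows from a simple property of Euclidean dilations. Applied to the spatial coordinates of the hyperboloid, a dilation moves every point by a bounded hyperbolic distance, however far the point is from the origin. A \emph{relative} Euclidean approximation thus becomes an \emph{additive} hyperbolic one.

\paragraph{Main result.}
Let $P_\eps$ be a nonempty subset of $P$. It is an \emph{additive $\eps$-coreset} when $F_{P_\eps}\ge F_P-\eps$ on all of $\HH^D$, and a \emph{multiplicative $\eps$-coreset} when $F_{P_\eps}\ge(1-\eps)F_P$ on all of $\HH^D$. An \emph{$\eps$-coreset} has both properties. We prove the following form of~\cite[Theorem~1]{Park26}. The constants are explicit here, and the second part, stated there for $\eps\le1/36$, covers all $\eps\le1$.

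\begin{theorem}\label{thm:main}
Let $D\ge2$ and $0<\eps\le1$, and put $C_D=2D\,(19D^{3/2})^{D-1}$ and $c_D=(4\sqrt D)^{-(D-1)}$.
\begin{enumerate}
 \item Every nonempty finite set $P\subset\HH^D$ has an $\eps$-coreset with at most $C_D\,\eps^{-(D-1)/2}$ points.
 \item Some finite set $P^\star\subset\HH^D$ with at least $c_D\,\eps^{-(D-1)/2}$ points is its own only additive $\eps$-coreset and its own only multiplicative $\eps$-coreset.
\end{enumerate}
For fixed $D$, the worst-case size of a smallest $\eps$-coreset is therefore $\Theta\bigl(\eps^{-(D-1)/2}\bigr)$.
\end{theorem}

As a by-product, the expected running time of~\cite[Theorem~2]{Park26} becomes a worst-case one. This statement plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:algorithmic}
Fix $D\ge3$ and $\alpha>0$. Given $n$ points of $\HH^D$ and $0<\eps\le1$, an $\eps$-coreset of size $O\bigl(\eps^{-(D-1)/2}\bigr)$ can be computed deterministically on a real RAM in time $O\bigl(n\log(2/\eps)+\eps^{-(D-1)/2-\alpha}\bigr)$.
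\end{theorem}

\paragraph{Our approach.}
Represent each point $p$ by its spatial coordinate $\bar p\in\IR^D$, and suppose that $e^{-\delta}\bar p$ lies in the Euclidean convex hull of the selected points for every $p\in P$. Hyperbolic balls are convex in these coordinates, so a ball that contains the selected points contains every contracted point. The contraction moves each point by at most $\delta$, so enlarging the ball by $\delta$ makes it contain $P$. This is the additive guarantee. Points near the origin move proportionally less, which gives the multiplicative guarantee.

A small selection of this kind exists when the origin lies well inside the convex hull of the input. To arrange this, we choose from $P\subset\IR^{D+1}$ a basis of maximum volume and move the direction of its sum to the origin. Up to a linear map, the spatial coordinates then lie in a fixed cube and include the vertices of a fixed simplex around the origin. The nearest neighbors of a grid of spacing about $\sqrt\delta$ on a larger cube form the required selection.

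\paragraph{Relation to previous work.}
The proof in~\cite{Park26} is the only earlier proof of the optimal bound that we know. It estimates distances along geodesic rays, proves an exact identity for the loss on the ideal boundary, and uses the optimality condition of the minimum enclosing ball to bound a rescaled envelope from below. It then invokes the Euclidean kernel theorem and transfers the result through Lipschitz and logarithmic estimates. We replace the hyperbolic part of that argument by Lemmas~\ref{lem:convex}, \ref{lem:contraction} and~\ref{lem:centering}, each a few lines long, and we prove the one Euclidean fact that we need. The exact identity of~\cite{Park26} is of independent interest, and we do not reprove it.

Two ideas come from~\cite{Park26}. One is to work in the $D$ spatial coordinates and exploit convexity there, which Park does for queries at infinity. The other is the hard instance, a separated set on a sphere with antipodal queries. For it we only shorten the calculation.

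The Euclidean tools are classical. Projecting a net from an enclosing surface goes back to Dudley~\cite{Dudley74} and to Bronshteyn and Ivanov~\cite{BI75}. It was used for kernels by Agarwal, Har-Peled, and Varadarajan~\cite{AHV04}, and the variant that takes nearest \emph{input} points is due to Chan~\cite{Chan06} and Yu et al.~\cite{YAPV08}. Maximizing a determinant to bound coefficients is the argument behind Auerbach bases and barycentric spanners~\cite{AK08}. The spatial coordinates are also known as the Gans model~\cite{Gans66}. Our contribution is the contraction argument, together with the choice of origin that makes it applicable.

Section~\ref{sec:preliminaries} fixes notation and proves the Euclidean lemma. Section~\ref{sec:structure} contains the contraction argument. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper-bound} and~\ref{sec:lower-bound}, and Theorem~\ref{thm:algorithmic} in Section~\ref{sec:algorithm}. Section~\ref{sec:conclusion} closes with a question.


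\section{Preliminaries}\label{sec:preliminaries}
\subsection{The hyperboloid model}
The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\conv$ always have their Euclidean meaning. Hyperbolic space of curvature $-1$ is
\[
 \HH^D=\Bigl\{x=(x_0,\bar x)\in\IR\times\IR^D : x_0=\sqrt{1+\|\bar x\|^2}\Bigr\},
 \qquad
 \cosh\Hd(x,y)=x_0y_0-\langle\bar x,\bar y\rangle .
\]
The map $x\mapsto\bar x$ is a bijection from $\HH^D$ to $\IR^D$. We call $\bar x$ the \emph{spatial coordinate} of $x$ and write $\bar A=\{\bar a:a\in A\}$. The origin is $o=(1,\mathbf 0)$, and the points at distance $r$ from it are $(\cosh r,\sinh r\,u)$ with $\|u\|=1$. Any point of $\HH^D$ can be sent to $o$ by a linear map of $\IR^{D+1}$ that restricts to an isometry of $\HH^D$~\cite[Sections~3.1--3.2]{Ratcliffe06}. We put $\rad(A)=\inf_{y\in\HH^D}F_A(y)$.

\subsection{Euclidean kernels from a grid}
For a nonempty finite set $Z\subset\IR^m$ and a unit vector $u$, let $H_Z(u)=\max_{z\in Z}\langle u,z\rangle$. Let $e_1,\dots,e_m$ be the standard basis, and define
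\[
 S_m=\{e_1,\ \dots,\ e_m,\ -(e_1+\dots+e_m)\}.
\]
The points of $S_m$ sum to zero, and
\begin{equation}\label{eq:inradius}
 H_{S_m}(u)\ge m^{-2}\qquad\text{for every unit vector }u.
\end{equation}
Indeed, the $m+1$ numbers $u_1,\dots,u_m,-\sum_iu_i$ have sum zero and maximum $H=H_{S_m}(u)$. Each therefore lies in $[-mH,H]$, and $1\le\sum_i|u_i|\le m^2H$.

\begin{lemma}[Grid selection]\label{lem:grid}
Let $m\ge1$ and $0<\delta\le1$, and let $Z$ be a finite set with $S_m\subseteq Z\subset[-2,2]^m$. There is a subset $Z'\subseteq Z$ with
\[
 e^{-\delta}Z\subseteq\conv Z'
 \qquad\text{and}\qquad
 |Z'|\le2m\bigl(13\sqrt{m^3/\delta}\bigr)^{m-1}.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil\sqrt{m^3/\delta}\,\rceil$, and let $N$ be the set of points of $\frac1k\IZ^m$ on the boundary of $[-3,3]^m$. For each point of $N$, put one nearest point of $Z$ into $Z'$. Then $|Z'|\le|N|\le2m(6k+1)^{m-1}$, and $6k+1\le13\sqrt{m^3/\delta}$.

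Fix a unit vector $u$ and a point $z\in Z$ with $\langle u,z\rangle=H_Z(u)$. The ray $z+tu$ meets the boundary of $[-3,3]^m$ at some $t\ge1$. Rounding the coordinates of this point to the nearest multiples of $1/k$ gives a point $y=z+tu+w\in N$ with $\|w\|^2\le m/(4k^2)$. Let $z+a\in Z'$ be the point selected for $y$. It is at least as close to $y$ as $z$ is, so $\|a-tu-w\|^2\le\|tu+w\|^2$. Expanding,
\[
 2t\langle u,a\rangle\ \ge\ \|a\|^2-2\langle a,w\rangle\ \ge\ -\|w\|^2 .
\]
Using $t\ge1$ and then~\eqref{eq:inradius}, we get
\[
 H_{Z'}(u)\ \ge\ H_Z(u)-\frac{m}{8k^2}\ \ge\ \Bigl(1-\frac\delta8\Bigr)H_Z(u)\ \ge\ e^{-\delta}H_Z(u).
\]
This holds for every $u$, so no hyperplane strictly separates a point of $e^{-\delta}Z$ from $\conv Z'$.
\end{proof}


\section{The Structure Theorem}\label{sec:structure}
This section turns an inclusion of the kind found in Lemma~\ref{lem:grid} into a bound on the loss at every hyperbolic query.

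\subsection{Convexity and radial contraction}

\begin{lemma}[Balls are convex]\label{lem:convex}
Let $A\subset\HH^D$ be finite and nonempty, and let $q\in\HH^D$ satisfy $\bar q\in\conv\bar A$. Then $\Hd(x,q)\le F_A(x)$ for every $x\in\HH^D$.
\end{lemma}

\begin{proof}
The function $\cosh\Hd(x,q)=x_0\|(1,\bar q)\|-\langle\bar x,\bar q\rangle$ is convex in $\bar q$. Its maximum over $\conv\bar A$ is therefore attained on $\bar A$.
\end{proof}

\begin{lemma}[Radial contraction]\label{lem:contraction}
If $p,q\in\HH^D$ and $\bar q=e^{-\delta}\bar p$ with $\delta\ge0$, then $\Hd(p,q)\le\delta\tanh\Hd(o,p)$.
\end{lemma}

\begin{proof}
Put $r=\Hd(o,p)$, and define $r(t)$ by $\sinh r(t)=e^{-t}\sinh r$. The points $p$ and $q$ lie on one ray from $o$, at distances $r(0)$ and $r(\delta)$, so $\Hd(p,q)=r(0)-r(\delta)$. Differentiating the definition gives $-r'(t)=\tanh r(t)\le\tanh r$ for $t\ge0$. Integrate over $[0,\delta]$.
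\end{proof}

\subsection{The loss inequality}

\begin{theorem}[Loss inequality]\label{thm:structure}
Let $B\subseteq A\subset\HH^D$ be nonempty finite sets and let $\delta\ge0$. If $\mathbf 0\in\conv\bar A$ and $e^{-\delta}\bar A\subseteq\conv\bar B$, then
\[
 F_A(x)-F_B(x)\le\delta\min\{1,\,2\rad(A)\}\qquad\text{for every }x\in\HH^D.
\]
\end{theorem}

\begin{proof}
Let $p\in A$ be farthest from $x$, put $r=\Hd(o,p)$, and define $q$ by $\bar q=e^{-\delta}\bar p$. By Lemmas~\ref{lem:convex} and~\ref{lem:contraction},
\[
 F_A(x)\le\Hd(x,q)+\Hd(q,p)\le F_B(x)+\delta\tanh r\le F_B(x)+\delta\min\{1,r\}.
\]
Since $\mathbf 0\in\conv\bar A$, Lemma~\ref{lem:convex} also gives $r\le\Hd(o,y)+\Hd(y,p)\le2F_A(y)$ for every $y\in\HH^D$. Hence $r\le2\rad(A)$.
\end{proof}


\section{The Upper Bound}\label{sec:upper-bound}
It remains to choose an origin for which Lemma~\ref{lem:grid} applies. Let $m+1$ be the dimension of the linear span of $P$ in $\IR^{D+1}$. If $m=0$, then $P$ is a single point and is its own coreset. We therefore assume $1\le m\le D$.

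\subsection{Balancing at a basis}
Given a basis $v_0,\dots,v_m\in P$ of this span, write each $p\in P$ as $p=\sum_{i=0}^mc_i(p)\,v_i$, and set
\begin{equation}\label{eq:coordinates}
 z_p=\bigl(c_1(p)-c_0(p),\ \dots,\ c_m(p)-c_0(p)\bigr),
 \qquad Z=\{z_p:p\in P\}\subset\IR^m .
\end{equation}
The basis vectors themselves give the points of $S_m$, so $S_m\subseteq Z$.

\begin{lemma}[Centering]\label{lem:centering}
After an isometry is applied to $P$, there is a linear map $L:\IR^m\to\IR^D$ with $\bar p=Lz_p$ for all $p\in P$.
\end{lemma}

\begin{proof}
The sum $s=v_0+\dots+v_m$ satisfies $s_0>\sum_i\|\bar v_i\|\ge\|\bar s\|$, so a positive multiple of $s$ lies in $\HH^D$. Send this point to $o$ by a linear isometry, which leaves the coefficients $c_i(p)$ unchanged. Now $\bar v_0+\dots+\bar v_m=\mathbf 0$, and thus $\bar p=\sum_{i=1}^m\bigl(c_i(p)-c_0(p)\bigr)\bar v_i$. Define $L$ by $Le_i=\bar v_i$.
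\end{proof}

\subsection{The coreset construction}
We prove Theorem~\ref{thm:main}(1) with the sharper error bound that also appears in~\cite{Park26}.

\begin{theorem}[Upper bound]\label{thm:upper-bound}
For $0<\eps\le1$, there is a nonempty set $P_\eps\subseteq P$ with $|P_\eps|\le C_D\,\eps^{-(D-1)/2}$ and
\[
 F_P(x)-F_{P_\eps}(x)\le\eps\min\{1,\rad(P)\}\qquad\text{for every }x\in\HH^D.
\]
In particular, $P_\eps$ is an $\eps$-coreset.
\end{theorem}

\begin{proof}
Choose the basis $v_0,\dots,v_m\in P$ to maximize the volume of the parallelepiped it spans. Replacing $v_i$ by $p\in P$ multiplies this volume by $|c_i(p)|$, so $|c_i(p)|\le1$. Hence $S_m\subseteq Z\subset[-2,2]^m$.

Let $Z'$ be given by Lemma~\ref{lem:grid} with $\delta=\eps/2$. For each $z\in Z'$, put one point $p$ with $z_p=z$ into $P_\eps$. The size bound follows from $m\le D$ and $13\sqrt2<19$.

Apply the isometry of Lemma~\ref{lem:centering}, which does not affect the claim. The map $L$ carries the relations $\mathbf 0\in\conv Z$ and $e^{-\delta}Z\subseteq\conv Z'$ to
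\[
 \mathbf 0\in\conv\bar P\qquad\text{and}\qquad e^{-\delta}\bar P\subseteq\conv\bar P_\eps .
\]
By Theorem~\ref{thm:structure}, the loss at any $x$ is at most $\frac\eps2\min\{1,2\rad(P)\}\le\eps\min\{1,\rad(P)\}$. This is at most $\eps$, and it is at most $\eps F_P(x)$ because $\rad(P)\le F_P(x)$.
\end{proof}


\section{The Lower Bound}\label{sec:lower-bound}
We use the instance of~\cite{Park26}, with an explicit set of directions and a radius that simplifies the arithmetic.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $h=4\sqrt\eps$, and consider the unit vectors
\[
 U=\Bigl\{\bigl(w,\sqrt{1-\|w\|^2}\bigr) : w\in h\IZ^{D-1}\cap[0,D^{-1/2}]^{D-1}\Bigr\}\subset\IR^D .
\]
They are pairwise at distance at least $h$, and $|U|\ge(h\sqrt D)^{-(D-1)}=c_D\,\eps^{-(D-1)/2}$. For $u\in U$, define the points $p_u=(\sqrt2,u)$ and $x_u=(\sqrt2,-u)$ of $\HH^D$, and let $P^\star=\{p_u:u\in U\}$. Then
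\[
 \cosh\Hd(x_u,p_v)=2+\langle u,v\rangle=3-\tfrac12\|u-v\|^2 .
\]
Thus $F_{P^\star}(x_u)=\rho$, where $\rho=\arcosh3<2$. For $v\ne u$, the right-hand side is at most $3-8\eps$. The slope of $\cosh$ on $[0,\rho]$ is at most $\sinh\rho=\sqrt8$, so
\[
 \rho-\Hd(x_u,p_v)\ \ge\ \sqrt8\,\eps\ >\ \max\{\eps,\eps\rho\}.
\]
A nonempty subset that omits $p_u$ therefore violates each of the two guarantees at the query $x_u$.
\end{proof}


\section{Algorithmic Construction}\label{sec:algorithm}
The isometry in Section~\ref{sec:upper-bound} is needed only for the analysis. To obtain a fast algorithm, we choose the basis greedily, as in column pivoting~\cite{BG65}, and replace the grid by the following result of Arya, da Fonseca, and Mount~\cite[Theorem~1.1]{AFM17}. Write $w_Z(u)=H_Z(u)+H_Z(-u)$. For fixed $D\ge3$ and $\alpha>0$, given $0<\eta<1$ and a set $Z$ of $n$ points in $\IR^D$, their algorithm computes a subset $Z'$ of size $O\bigl(\eta^{-(D-1)/2}\bigr)$ with $w_{Z'}\ge(1-\eta)w_Z$ in every direction. It takes time $O\bigl(n\log(2/\eta)+\eta^{-(D-1)/2-\alpha}\bigr)$.

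\begin{proof}[Proof of Theorem~\ref{thm:algorithmic}]
For $j=0,\dots,m$, let $v_j\in P$ be farthest, in the Euclidean norm of $\IR^{D+1}$, from the linear span of $v_0,\dots,v_{j-1}$. Let $g_j$ be the component of $v_j$ orthogonal to that span, and put $a_j(p)=\langle p,g_j\rangle/\|g_j\|^2$. The choice of $v_j$ gives $|a_j(p)|\le1$ for all $p\in P$. Since
\[
 a_j(p)=c_j(p)+\sum_{i>j}c_i(p)\,a_j(v_i),
\]
downward induction gives $|c_j(p)|\le2^{m-j}$. In $O(n)$ time we thus obtain the set $Z$ of~\eqref{eq:coordinates}, with $S_m\subseteq Z\subset[-2^{D+1},2^{D+1}]^m$.

Regard $\IR^m$ as a subspace of $\IR^D$, and run the cited algorithm with $\eta=\delta/(2^{D+3}D^3)$, where $\delta=\eps/2$. For every unit vector $u\in\IR^m$, inequality~\eqref{eq:inradius} gives
\[
 H_Z(u)-H_{Z'}(u)\ \le\ w_Z(u)-w_{Z'}(u)\ \le\ 2^{D+2}D\,\eta\ \le\ \tfrac\delta2\,H_Z(u).
\]
As $1-\delta/2\ge e^{-\delta}$, it follows that $e^{-\delta}Z\subseteq\conv Z'$. Lemma~\ref{lem:centering} holds for any basis, so the last paragraph of the proof of Theorem~\ref{thm:upper-bound} shows that the corresponding input points form an $\eps$-coreset. Finally, $\eta=\Theta(\eps)$ gives the stated size and time.
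\end{proof}


\section{Conclusion}\label{sec:conclusion}
The optimal hyperbolic coreset can be selected by a Euclidean rule, once the origin is placed at the center of a maximum-volume basis. The analysis uses the metric only through the convexity of balls and the small displacement caused by radial contraction. It would be interesting to know which other negatively curved spaces have coordinates with these two properties and enough symmetry to center an arbitrary input.

\begin{thebibliography}{99}

\bibitem{AHV04}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
Approximating extent measures of points.
\emph{J. ACM}, 51(4):606--635, 2004.

\bibitem{AMS92}
P.~K. Agarwal, J.~Matou\v{s}ek, and S.~Suri.
Farthest neighbors, maximum spanning trees and related problems in higher dimensions.
\emph{Comput. Geom.}, 1(4):189--201, 1992.

\bibitem{AFM17}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
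Near-optimal $\eps$-kernel construction and related problems.
In \emph{Proc. 33rd SoCG}, LIPIcs 77, 10:1--10:15, 2017. arXiv:1703.10868.

\bibitem{AK08}
B.~Awerbuch and R.~Kleinberg.
Online linear optimization and adaptive routing.
\emph{J. Comput. System Sci.}, 74(1):97--114, 2008.

\bibitem{BI75}
E.~M. Bronshteyn and L.~D. Ivanov.
The approximation of convex sets by polyhedra.
\emph{Siberian Math. J.}, 16, 1975.

\bibitem{BG65}
P.~Businger and G.~H. Golub.
Linear least squares solutions by Householder transformations.
\emph{Numer. Math.}, 7:269--276, 1965.

\bibitem{Chan06}
T.~M. Chan.
Faster core-set constructions and data-stream algorithms in fixed dimensions.
\emph{Comput. Geom.}, 35:20--35, 2006.

\bibitem{Dudley74}
R.~M. Dudley.
Metric entropy of some classes of sets with differentiable boundaries.
\emph{J. Approx. Theory}, 10:227--236, 1974.

\bibitem{Gans66}
D.~Gans.
A new model of the hyperbolic plane.
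\emph{Amer. Math. Monthly}, 73(3):291--295, 1966.

\bibitem{Park26}
E.~Park.
Optimal coresets for hyperbolic farthest-point queries via ideal-boundary envelopes.
arXiv:2610.01130, 2026.

\bibitem{PV25}
E.~Park and A.~Vigneron.
Coresets for farthest point problems in hyperbolic space.
arXiv:2510.27491, 2025.

\bibitem{Ratcliffe06}
J.~G. Ratcliffe.
\emph{Foundations of Hyperbolic Manifolds}.
Springer, second edition, 2006.

\bibitem{YAPV08}
H.~Yu, P.~K. Agarwal, R.~Poreddy, and K.~R. Varadarajan.
Practical methods for shape fitting and kinetic data structures using coresets.
\emph{Algorithmica}, 52(3):378--402, 2008.

\end{thebibliography}

\end{document}
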